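\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title[A short proof for the infinite block spin Ising model]
{A short proof of the limit theorems\\ for the infinite block spin Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jalowy, Lammers and L\"owe proved a uniform law of large numbers and a central
limit theorem for a ring of $s$ Curie--Weiss blocks with $N$ spins in total,
where $s$ may grow with $N$. We give a short, elementary proof of both theorems,
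treating high and low temperature together. One transfer matrix inequality gives
the law of large numbers. The central limit theorem then follows by linearizing
$\tanh$ in a sum of conditionally independent spins. The error bound does not
depend on $s$. As a result, the range of the central limit theorem grows from
$s=o(N/(\log N)^{5/2})$ to the optimal $s=o(N)$ at high temperature, and from
$s=o(\sqrt N/\log N)$ to $s=o(N/\log N)$ at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Fix $\beta>2\alpha>0$ and put $\theta=\beta+2\alpha$. There are $N=sn$ spins
$\sigma_{k,j}\in\{-1,1\}$, where $k=1,\dots,s$ labels the block and
$j=1,\dots,n$. Block indices are read modulo $s$, and $n\ge2$. Define the block
magnetizations $m=(m_1,\dots,m_s)$ and the $s\times s$ matrix $A$ by
\[
 m_k=\frac1n\sum_{j=1}^n\sigma_{k,j},\qquad
 (Ax)_k=\beta x_k+\alpha(x_{k-1}+x_{k+1}).
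\]
The model of \cite{JLL} is the probability measure
\[
 \P(\sigma)\propto\exp\Big(\frac n2\,m\cdot Am\Big).
\]
It is invariant under the spin flip $\sigma\mapsto-\sigma$. The matrix $A$ is
symmetric, with nonnegative entries and row sums $\theta$. Its eigenvalues
$\beta+2\alpha\cos(2\pi l/s)$, $l=1,\dots,s$, are positive.

Let $a$ be the largest solution of $a=\tanh(\theta a)$, called $m^*$ in
\cite{JLL}. Thus $a=0$ if $\theta\le1$, and $0<a<1$ if $\theta>1$. Put
$\one=(1,\dots,1)$ and
\[
 v=1-a^2,\qquad \Sigma^{(s)}=v\,(I-vA)^{-1}\quad(\theta\ne1).
\]
The inverse exists because $v\theta<1$; see \eqref{eq:nondeg}. The letter $C$
denotes positive constants that may change from line to line. They may depend on
$\alpha$ and $\beta$, but \emph{never on $n$ or $s$}.

\subsection*{The theorems}

\begin{theorem}[Uniform law of large numbers]\label{thm:lln}
For every $\eps>0$ there is $c_\eps>0$ such that, for all $n$ and $s$,
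\[
 \P\Big(\min\big\{\|m-a\one\|_\infty,\ \|m+a\one\|_\infty\big\}>\eps\Big)
 \le C s n^3e^{-c_\eps n}.
\]
In particular, this probability tends to $0$ if $N\to\infty$ and
$s=o(N/\log N)$.
\end{theorem}

This includes the critical case $\theta=1$. For $\theta>1$, the two limits
$\pm a\one$ are equally likely by the spin flip.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $\theta\ne1$, and let $N\to\infty$ with $s=s_N$ nondecreasing. If $s$ is
eventually constant, put $\Sigma=\Sigma^{(s)}$. Otherwise put
\begin{equation}\label{eq:Sigma}
 \Sigma_{jk}=\lim_{s\to\infty}\Sigma^{(s)}_{jk}
 =\frac{v\,\kappa^{|j-k|}}{\Delta},\qquad
 \Delta=\sqrt{(1-v\beta)^2-4v^2\alpha^2},\quad
 \kappa=\frac{1-v\beta-\Delta}{2v\alpha}.
\end{equation}
The following hold in the sense of finite-dimensional distributions.
\begin{enumerate}
\item[(a)] If $\theta<1$ and $s=o(N)$, then
 $\sqrt n\,m\Rightarrow\mathcal N(0,\Sigma)$.
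\item[(b)] If $\theta>1$ and $s=o(N)$, then
 $\sqrt n\,(m\mp a\one)\Rightarrow\mathcal N(0,\Sigma)$ conditionally on
 $\pm m_1\ge0$.
\item[(c)] If $\theta>1$, $s=o(N/\log N)$ and $0<\delta<2a$, then
 $\sqrt n\,(m\mp a\one)\Rightarrow\mathcal N(0,\Sigma)$ conditionally on
 $\|m\mp a\one\|_2\le\delta\sqrt s$.
\end{enumerate}
\end{theorem}

The condition $s=o(N)$ says that $n\to\infty$. It is necessary in (a) and (b),
since the rescaled magnetizations stay bounded when $n$ does.

\subsection*{Previous results}
For one block these theorems are classical \cite{EN,ENR}. For a fixed number of
blocks see \cite{FC,LS,KLSS,KT}. For growing $s$, the best results known to us
are the two main theorems of Jalowy, Lammers and L\"owe
\cite[Theorems 2.1 and 2.3]{JLL}. They give
\begin{itemize}
\item the convergence in Theorem~\ref{thm:lln} for $s=o(N/\log N)$;
\item Theorem~\ref{thm:clt}(a) for $s=o(N/(\log N)^{5/2})$;
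\item Theorem~\ref{thm:clt}(c) for $s=o(\sqrt N/\log N)$, a condition that the
 authors expected could be weakened.
\end{itemize}
We know of no other proof of these results. Among the results for general
mean-field Ising models, \cite{DM} concerns the total magnetization, and the
central limit theorem for linear statistics in \cite{LDM} assumes high
temperature and a condition that here reads $s=o(\sqrt N)$.

The proofs in \cite{JLL} fill Sections 3--7 of that paper and treat the two
phases separately. For the law of large numbers, the ring is cut at randomly
located good blocks. For the central limit theorem, Laplace's method is applied
to the Hubbard--Stratonovich density on $\R^s$. This requires finding the maxima
of that density, concentration for log-concave measures, decay estimates for
functions of $A$ and, at low temperature, a further decomposition of the integral
and an energy gap.

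\subsection*{What is new}
The main contribution is the proof, which uses none of those steps and no result
of \cite{JLL}. It has two parts.

First, the transfer matrix of the ring is positive semidefinite. This bounds the
law of two neighbouring blocks uniformly in $s$, at every temperature
(Lemma~\ref{lem:pair}). Theorem~\ref{thm:lln} follows by a union bound.

Second, we introduce the Hubbard--Stratonovich field $Y=Am+G/\sqrt n$, with
$G\sim\mathcal N(0,A)$ independent of the spins, but \emph{we never analyse its
density}. Given $Y$ the spins are independent, so $\xi=\sqrt n\,(m-\tanh Y)$ is
nearly $\mathcal N(0,vI)$. Linearizing $\tanh$ gives $\xi\approx(I-vA)X-vG$,
where $X$ is the rescaled fluctuation of $m$. Since $G$ is independent of $X$,
this relation determines the characteristic function of $X$.

The larger ranges in Theorem~\ref{thm:clt}(a) and (c), part (b), and the error
bound in Proposition~\ref{prop:cf} are also new.

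The tools themselves are classical. Transfer matrices go back to \cite{KW}, and
Lemma~\ref{lem:pair} is a one-dimensional relative of the chessboard estimate;
see \cite{Bis}. Adding an independent Gaussian and removing it at the end is the
device of \cite{EN}, also used in \cite{JLL}. For a single block, the ordinary
central limit theorem is applied conditionally on the auxiliary field in
\cite{BBE}, where the law of that field is then analysed separately. Centring
spins by $\tanh$ of a local field and linearizing is familiar from Stein's
method \cite{DM,LDM}.

\section{Two neighbouring blocks, and the law of large numbers}

We first recall two elementary facts about a single Curie--Weiss block. On
$[-1,1]$ let
\[
 h(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x),\qquad
 V(x)=h(x)-h(a)-\frac\theta2(x^2-a^2).
\]
The function $V$ is even and continuous. On $[0,1)$, its derivative
$V'(x)=\artanh x-\theta x$ is strictly convex, vanishes at $0$, has largest zero
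$a$, and tends to $+\infty$ at $1$. So $V'<0$ on $(0,a)$ and $V'>0$ on $(a,1)$.
Hence $V\ge0$, with equality only at $\pm a$. If $\theta\neq1$, then
$V''(a)=1/v-\theta$ is positive: for $\theta<1$ it equals $1-\theta$, and for
$\theta>1$ we use strict convexity and $V'(0)=V'(a)=0$. By Taylor's formula and
compactness,
\begin{equation}\label{eq:nondeg}
 v\theta<1\quad\text{and}\quad (|x|-a)^2\le C\,V(x)\ \text{ on }[-1,1]
 \qquad(\theta\ne1).
\end{equation}

Next, each $m_k$ takes values in $\Lambda=\{-1,-1+2/n,\dots,1\}$. The number of
configurations of a block with magnetization $x\in\Lambda$ is
\begin{equation}\label{eq:count}
 \binom{n}{n(1+x)/2}=2^n q(x)\,e^{-nh(x)},\qquad\text{where }
 \frac1{n+1}\le q(x)\le1 .
\end{equation}
Indeed, $q(x)$ is the probability that a $\mathrm{Bin}(n,\frac{1+x}2)$ variable
equals its mean, which is the most likely of its $n+1$ values.

Now define
\[
 J(x,y)=\tfrac12\big(V(x)+V(y)+\alpha(x-y)^2\big).
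\]
This function is continuous and nonnegative on $[-1,1]^2$, and it vanishes only
at $\pm(a,a)$.

\begin{lemma}\label{lem:pair}
For all $n$, $s$ and $k$, we have $\E\,e^{nJ(m_k,m_{k+1})}\le Cn^3$.
\end{lemma}

\begin{proof}
Consider the symmetric matrix
\[
 T(x,y)=\sqrt{q(x)q(y)}\;e^{-nJ(x,y)},\qquad x,y\in\Lambda .
\]
For $z\in\Lambda^s$ we have
$z\cdot Az=\theta\sum_kz_k^2-\alpha\sum_k(z_k-z_{k+1})^2$. With
\eqref{eq:count}, this gives
\[
 \P(m=z)=\frac{1}{\tr T^s}\prod_{k=1}^sT(z_k,z_{k+1}).
\]
The kernel $e^{-n\alpha(x-y)^2/2}$ is positive semidefinite, being a Gaussian
characteristic function evaluated at $x-y$. The matrix $T$ is this kernel
multiplied on both sides by the same diagonal matrix, so $T$ is positive
semidefinite too. Let $\lambda$ be its largest eigenvalue. Then
$\tr T^s\ge\lambda^s$, and every entry of $T^{s-1}$ is at most $\lambda^{s-1}$.
Therefore
\[
 \P(m_k=x,\ m_{k+1}=y)=\frac{T(x,y)\,T^{s-1}(y,x)}{\tr T^s}
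 \le\frac{T(x,y)}\lambda\le\frac{e^{-nJ(x,y)}}{\lambda}.
\]
So the expectation in the lemma is at most $(n+1)^2/\lambda$. Finally, choose
$x_0\in\Lambda$ with $|x_0-a|\le1/n$. Since $V$ is bounded, differentiable at
$a$, and $V(a)=0$, we have $nV(x_0)\le C$. Hence
$\lambda\ge T(x_0,x_0)=q(x_0)e^{-nV(x_0)}\ge e^{-C}/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
If $a>0$, we may assume $\eps<a$. Let $Q_\pm=(\pm a-\eps,\pm a+\eps)^2$. By
compactness, $J\ge c_\eps>0$ on $[-1,1]^2\setminus(Q_+\cup Q_-)$. Apply
Lemma~\ref{lem:pair}, Markov's inequality and a union bound. Outside an event of
probability at most $Csn^3e^{-c_\eps n}$, every pair $(m_k,m_{k+1})$ lies in
$Q_+\cup Q_-$. Consecutive pairs share a coordinate, so all pairs then lie in
the same square. This proves the bound. If $s=o(N/\log N)$, then
$n/\log N\to\infty$ while $sn^3\le N^3$, so the bound tends to $0$.
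\end{proof}

\section{The central limit theorem}

From now on $\theta\ne1$, and $\eta=(\log n)/n$. We centre each block at the
nearer of $\pm a$. Let $b_k=a$ if $m_k\ge0$ and $b_k=-a$ otherwise, and put
\[
 X=\sqrt n\,(m-b),\qquad F=\{b_1=a\}.
\]
If $\theta<1$, then $b=0$ and $F$ is the sure event. If $\theta>1$, then
$F=\{m_1\ge0\}$. In both cases $\P(F)\ge\frac12$.

Lemma~\ref{lem:pair} and Jensen's inequality give $\E J(m_k,m_{k+1})\le C\eta$.
By \eqref{eq:nondeg} and the definition of $J$, both $\E(m_k-b_k)^2$ and
$\E(m_k-m_{k+1})^2$ are at most $C\eta$. Hence so is $\E(b_k-b_{k+1})^2$. Since
$|b_k-b_{k+1}|\in\{0,2a\}$, we obtain, for every $k$,
\begin{equation}\label{eq:apriori}
 \E(m_k-b_k)^2\le C\eta,\qquad \P(b_k\ne b_{k+1})\le C\eta .
\end{equation}

\begin{proposition}\label{prop:cf}
For every $K>0$ there is $C_K$ such that, for all $n$, all $s$, and all
$t\in\R^s$ with $\|t\|_1\le K$,
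\[
 \Big|\,\E\big[e^{\ii t\cdot X}\,\big|\,F\big]
 -e^{-t\cdot\Sigma^{(s)}t/2}\,\Big|\le C_K\,\frac{\log n}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
In this proof constants may also depend on $K$. Write
$\rho=\sqrt n\,\eta=(\log n)/\sqrt n$, and let $u=(I-vA)^{-1}t$. The matrix $vA$
has norm $v\theta<1$ on $\ell^1$, so
$\|u\|_2\le\|u\|_1\le K/(1-v\theta)$.

\smallskip
\emph{Step 1: the auxiliary field.}
Let $G\sim\mathcal N(0,A)$ be independent of $\sigma$, and let
$Y=Am+G/\sqrt n$. The joint density of $(\sigma,Y)$ is proportional to
\[
 \exp\Big(\frac n2\,m\cdot Am-\frac n2\,(y-Am)\cdot A^{-1}(y-Am)\Big)
 =e^{-\frac n2\,y\cdot A^{-1}y}\prod_{k,j}e^{y_k\sigma_{k,j}} .
\]
So, given $Y$, the spins are independent, and $\sigma_{k,j}$ has mean
$\tanh Y_k$ and variance $\tanh'(Y_k)$. Put
\[
 \xi_k=\sqrt n\,(m_k-\tanh Y_k),\qquad
 D=Y-\theta b=A(m-b)+\frac{G}{\sqrt n}+(Ab-\theta b).
\]
The variable $(Ab-\theta b)_k=\alpha(b_{k-1}-2b_k+b_{k+1})$ is bounded by
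$4\alpha$, and by \eqref{eq:apriori} it is nonzero with probability at most
$C\eta$. Using \eqref{eq:apriori} again and $\E G_k^2\le\theta$, we get
\begin{equation}\label{eq:D}
 \E\,|(Ab-\theta b)_k|\le C\eta,\qquad \E D_k^2\le C\eta .
\end{equation}

\smallskip
\emph{Step 2: linearization.}
We have $\tanh(\theta b_k)=b_k$, $\tanh'(\theta b_k)=v$ and $|\tanh''|\le2$.
Hence
\begin{equation}\label{eq:taylor}
 |\tanh Y_k-b_k-vD_k|\le D_k^2,\qquad |\tanh'(Y_k)-v|\le2|D_k| .
\end{equation}
The first inequality and the formula for $D$ give
\[
 \xi=(I-vA)X-vG+R,\qquad |R_k|\le\sqrt n\,\big(D_k^2+|(Ab-\theta b)_k|\big).
\]
By \eqref{eq:D}, $\E|R_k|\le C\rho$. Taking the scalar product with $u$ yields
\begin{equation}\label{eq:linear}
 \E\,\big|u\cdot\xi-(t\cdot X-v\,u\cdot G)\big|
 \le\|u\|_1\max_k\E|R_k|\le C\rho .
\end{equation}

\smallskip
\emph{Step 3: a sum of independent variables.}
Given $Y$, the variable $u\cdot\xi$ is the sum of the independent centred
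variables $W_{k,j}=u_k(\sigma_{k,j}-\tanh Y_k)/\sqrt n$. By Taylor's formula,
\[
 \E[e^{\ii W_{k,j}}\mid Y]
 =1-\frac{u_k^2\tanh'(Y_k)}{2n}+O\Big(\frac{|u_k|^3}{n^{3/2}}\Big),
 \qquad
 e^{-vu_k^2/(2n)}=1-\frac{u_k^2\,v}{2n}+O\Big(\frac{|u_k|^3}{n^{3/2}}\Big),
\]
with absolute implied constants. Take products over $k$ and $j$, using
$|\prod z_l-\prod w_l|\le\sum|z_l-w_l|$ for complex numbers of modulus at most
$1$. By \eqref{eq:taylor} and \eqref{eq:D},
\begin{equation}\label{eq:cclt}
 \E\,\Big|\E[e^{\ii u\cdot\xi}\mid Y]-e^{-v\,u\cdot u/2}\Big|
 \le\sum_k\Big(u_k^2\,\E|D_k|+\frac{C|u_k|^3}{\sqrt n}\Big)
 \le C\sqrt\eta\le C\rho .
\end{equation}

\smallskip
\emph{Step 4: dividing out $G$.}
The event $F'=\{aY_1\ge0\}$ depends only on $Y$, and
$\P(F\triangle F')\le C\eta$. Indeed, if $a=0$ both events are sure. If $a>0$,
then $|D_1|\ge\theta a$ on $F\triangle F'$, and \eqref{eq:D} applies. Now use in
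turn the independence of $G$ and $\sigma$, then \eqref{eq:linear}, then
\eqref{eq:cclt}:
\begin{align*}
 \E\big[e^{\ii t\cdot X};F\big]\;e^{-v^2u\cdot Au/2}
 &=\E\big[e^{\ii(t\cdot X-v\,u\cdot G)};F\big]\\
 &=\E\big[e^{\ii u\cdot\xi};F'\big]+O(\rho)\\
 &=\P(F)\,e^{-v\,u\cdot u/2}+O(\rho).
\end{align*}
Divide by $\P(F)\,e^{-v^2u\cdot Au/2}$. This factor is at least $1/C$, because
$\P(F)\ge\frac12$ and $u\cdot Au\le\theta\|u\|_2^2\le C$. The proposition
follows, since
\[
 v\,u\cdot u-v^2u\cdot Au=v\,u\cdot(I-vA)u=v\,u\cdot t=t\cdot\Sigma^{(s)}t .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We first check \eqref{eq:Sigma}. Diagonalizing $A$ in the Fourier basis gives a
Riemann sum:
\[
 \Sigma^{(s)}_{jk}
 =\frac1s\sum_{l=1}^{s}
  \frac{v\,e^{2\pi\ii l(j-k)/s}}{1-v\beta-2v\alpha\cos(2\pi l/s)}
 \ \xrightarrow[s\to\infty]{}\
 \frac1{2\pi}\int_0^{2\pi}
  \frac{v\,e^{\ii(j-k)\omega}\,d\omega}{1-v\beta-2v\alpha\cos\omega}.
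\]
The denominator is at least $1-v\theta>0$. Its reciprocal is the Poisson kernel
$\sum_{r\in\Z}\kappa^{|r|}e^{\ii r\omega}$ divided by $\Delta$, so the limit is
$v\kappa^{|j-k|}/\Delta$.

In all three parts $n\to\infty$. Fix $d$ with $d\le s$ for large $N$, and apply
Proposition~\ref{prop:cf} to fixed vectors $t$ supported on $\{1,\dots,d\}$. By
L\'evy's continuity theorem, the law of $(X_1,\dots,X_d)$ given $F$ converges to
$\mathcal N(0,(\Sigma_{jk})_{j,k\le d})$. For $\theta<1$, this is (a).

Let $\theta>1$. By the spin flip it suffices to treat the upper signs. By
\eqref{eq:apriori},
\[
 \P(b_1=\dots=b_d=a\mid F)\ge1-Cd\eta\longrightarrow1 .
\]
On this event $X_k=\sqrt n\,(m_k-a)$ for all $k\le d$. This proves (b).

For (c), let $B=\{\|m-a\one\|_2\le\delta\sqrt s\}$, and fix
$0<\eps<\min\{a,\delta,2a-\delta\}$. If $\|m-a\one\|_\infty\le\eps$, then both
$B$ and $F$ occur. If $\|m+a\one\|_\infty\le\eps$, then $m_1<0$ and
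$|m_k-a|\ge2a-\eps>\delta$ for all $k$, so neither occurs.
Theorem~\ref{thm:lln} therefore gives $\P(B\triangle F)\to0$. Since
$\P(F)\ge\frac12$, the total variation distance between $\P(\,\cdot\mid B)$ and
$\P(\,\cdot\mid F)$ tends to $0$. So (c) follows from (b).
\end{proof}

The last paragraph applies unchanged if $B$ is the open ball, or the cube
$\{\|m-a\one\|_\infty\le\delta\}$ used in \cite[Section 7]{JLL}.

\end{document}
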